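\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Bas}{\operatorname{Bas}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Diophantine attractors with small basins]{Diophantine attractors with small basins: capture into resonance as the dissipation vanishes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a linear friction is added to a nearly integrable Hamiltonian system, a Diophantine torus becomes an attractor, and normal form theorems provide this attractor uniformly as the friction tends to zero. The averaging method predicts that it attracts most orbits. We prove that this prediction is false with three or more degrees of freedom. Given a convex integrable Hamiltonian and a resonance, there is a $C^\infty$-small perturbation, vanishing near the torus, for which all orbits but an arbitrarily small fraction are captured for ever into that resonance, for every sufficiently weak friction. Moreover, for a generic smooth Hamiltonian in Kolmogorov normal form with positive torsion, the measure of the basin of the torus in any compact set tends to zero along a sequence of frictions tending to zero.
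\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Quasi-periodic attractors}
On $\T^n\times\R^n$, with $\T=\R/2\pi\Z$, consider the vector field $v_{H,\eta}=X_H-\eta\,r\partial_r$, that is,
\[
\dot\theta=\partial_rH,\qquad \dot r=-\partial_\theta H-\eta r,\qquad \eta>0 .
\]
If $H=\alpha\cdot r+O(r^2)$, the torus $\mathrm T^n_0=\T^n\times\{0\}$ is invariant and attracting, and it carries the linear flow of frequency $\alpha$. Massetti \cite{Ma}, building on Moser's theorem \cite{Mo}, showed that this is a normal form. Let $\alpha$ be Diophantine, and perturb an analytic Hamiltonian of this type with non-degenerate torsion into $H'$. Then, for a unique small $\Omega$, the field $X_{H'}-\eta(r-\Omega)\partial_r$ is symplectically conjugate to some $v_{H,\eta}$ as above. The admissible size of the perturbation does not shrink as $\eta\to0$.

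This system is the spin-orbit model with $n$ degrees of freedom. Its attractor had been constructed in \cite{CC2} for the astronomical case and in \cite{SL,CCL1} in general. The uniformity in $\eta$ matters because tidal friction is much weaker than the conservative perturbation.

\subsection{The size of the basin}
An attractor describes the observed motion only if its basin is large. If $H=h(r)$, then $r(t)=e^{-\eta t}r(0)$ and the torus attracts everything. If $H=h+f$ with $f$ small, orbits must cross resonances on their way to the torus, and the averaging method predicts that most of them succeed.

Two classical results support this prediction. The probability of capture into one isolated resonance, crossed transversally, is of order $\|f\|^{1/2}$ \cite{GP,N2}. When $f=O(\eta)$, the actions follow the averaged flow for times of order $1/\eta$ with mean error $O(\sqrt\eta)$, for any $n$ \cite{N1}. Neither result covers a fixed non-integrable $f$ with $\eta\to0$.

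In that regime, basins of the astronomical model have been measured numerically \cite{CC1}, and those of its periodic attractors have been estimated \cite{BC}. For the torus, the results known to us are local: the dynamics near it is described in \cite{CCL2}, and the normal form gives a neighborhood of size proportional to $\eta$ inside the basin \cite{LS}. Chirikov \cite{Ch} suggested that Arnold diffusion \cite{Ar} may play a role under weak dissipation, and diffusing pseudo-orbits were constructed in a damped rotator-pendulum model in \cite{AGS}. We show that diffusion can decide the fate of almost all orbits.

\subsection{Main results}
Write $B_\rho=\T^n\times\{|r|\le\rho\}$. Let $h\in C^\infty(\R^n)$ be uniformly convex, meaning $D^2h\ge c\,\mathrm{Id}$ with $c>0$, and put $\alpha=\nabla h(0)$. For $k\in\Z^n$ with $k\cdot\alpha\ne0$, let $r^k\neq0$ be the point where $h$ is minimal on the line $\R k$. It lies on the resonance $k\cdot\nabla h=0$.

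\begin{thm}[Capture into a prescribed resonance]\label{A}
Let $n\ge3$ and let $h,k$ be as above. For all $\rho,\kappa,\eps>0$ and $\ell\in\mathbb N$ there exist $\eta_0>0$ and $f\in C^\infty_c(\T^n\times(\R^n\setminus\{0\}))$, with $\|f\|_{C^\ell}<\eps$, such that the following holds for every $\eta\in(0,\eta_0)$. The field $v_{h+f,\eta}$ has two normally attracting invariant tori of dimension $n-1$ in $\T^n\times\{r^k\}$, and their basins together fill a fraction at least $1-\kappa$ of $B_\rho$.
\end{thm}

The perturbation does not depend on $\eta$ and leaves a neighborhood of $\mathrm T^n_0$ untouched. Yet this torus attracts a fraction at most $\kappa$ of $B_\rho$, and most orbits end at a distance from it which does not depend on $\eps$. In particular, the probability of capture into resonance has no bound that is uniform in $\eta$ and tends to zero with $\|f\|_{C^\ell}$.

Small basins are also typical in the sense of Baire. Let $\mathcal K^\alpha$ be the space of smooth Hamiltonians $H=\alpha\cdot r+O(r^2)$ on $\T^n\times\R^n$ whose torsion $\int_{\T^n}\partial_r^2H(\theta,0)\,d\theta$ is positive definite. With $C^\infty$ convergence on compact sets, it is a Baire space. Let $\Bas(H,\eta)$ be the set of points whose forward orbit under $v_{H,\eta}$ exists and tends to $\mathrm T^n_0$.

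\begin{thm}[Generic basins]\label{B}
Let $n\ge3$ and let $\alpha$ be Diophantine. For every $H$ in a residual subset of $\mathcal K^\alpha$ there is a sequence $\eta_j\to0^+$ such that
\[
\Leb\big(\Bas(H,\eta_j)\cap B_\rho\big)\longrightarrow0\qquad\text{for every }\rho>0 .
\]
\end{thm}

Section \ref{sec:app} draws a consequence for the analytic spin-orbit model and lists the limits of these results.

\subsection{The mechanism}
The orbits that friction pushes through a resonance all pass within $O(\eta)$ of its separatrix (section \ref{sec:res}). In the limit they lie on a hypersurface. A hypersurface has no volume, so the KAM tori leave enough room to move almost all of it along the resonance. We do this with small Hamiltonian kicks. What happens at the end of the trip depends on an offset of order $\eta$ from the separatrix. We compute this offset and show that it can be prescribed by a perturbation independent of $\eta$ (section \ref{sec:trans}).

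The construction is used twice in section \ref{sec:A}. Two resonances of high order, one on each side of the torus, intercept the arriving orbits and send them back out as a narrow beam. The resonance $k$ then captures the beam.

Several ingredients come from earlier work. Synchronizing kicks with long stays near a saddle is Herman's idea, developed by Marco and Sauzin \cite{MS1,MS2} to produce drifting orbits and wandering domains. Our return maps are separatrix maps \cite{Ch,Tr}, and our translations are local scattering maps \cite{DLS}. The energy balance at a separatrix crossing is classical \cite{GP,N2}. Making a smooth system integrable near an invariant set before destabilizing it is the method of Douady \cite{Do}. The new steps are the transport of nearly the whole flux through a resonance, the control of the offset, and the global arrangement of the resonances.

\section{Friction near a resonance}\label{sec:res}

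In sections \ref{sec:res}--\ref{sec:A}, $h$ is smooth and uniformly convex, $n\geq3$, and $Z=-r\partial_r$. A perturbation is \emph{arbitrarily small} if it can be made as small as we wish in any given $C^\ell$ norm. The friction $\eta$ is always chosen last.

\subsection{Adapted coordinates}\label{sec:coord}
Let $k$ be primitive, with $k\cdot\alpha<0$. Complete it to a basis $e_1=k,e_2,\dots,e_n$ of $\Z^n$, and write $r=\sum r_ie_i$ and $\theta_i=e_i\cdot\theta$. These coordinates are symplectic and $Z$ keeps its form. Put
\[
x=\theta_1,\quad \theta'=(\theta_2,\dots,\theta_n),\quad r'=(r_2,\dots,r_n)=(J,r_n).
\]
The norm $|r'|$ is the Euclidean distance from $r$ to $\R k$. The resonance $\M=\{k\cdot\nabla h=0\}$ is a graph $r_1=p_*(r')$, on which $r'=0$ is the point $r^k$. With $p=r_1-p_*(r')$,
\[
h=\bar h(r')+K(p,r'),\qquad K=\tfrac12A(r')p^2+O(p^3),\qquad Z=-(p+\Phi)\partial_p-r'\partial_{r'} .
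\]
Here $\partial_pK$ has the sign of $p$, and on $\M$
\begin{equation}\label{Phi}
A=D^2h(r)[k,k],\qquad \Phi=p_*-r'\cdot\nabla p_*=\frac{D^2h(r)[k,r]}{D^2h(r)[k,k]} .
\end{equation}
Note that $\Phi(0)>0$ and $\nabla\Phi(0)=0$.

We work on the part of $\M$ where $\omega:=\partial\bar h/\partial r_n=e_n\cdot\nabla h$ is positive. The function $\bar h$ is a partial minimum of $h$, so it is uniformly convex. Hence $r'\mapsto y=(\bar h(r'),J)$ is a diffeomorphism from $\{\omega>0\}$ onto the convex open set
\[
\mathcal Y=\{(c,J):\ c>\min\nolimits_{r_n}\bar h(J,r_n)\}.
\]
We write its inverse as $r_n=\Lambda(y)$, and we regard functions of $r'$ as functions of $y$. We assume $\omega(0)>0$ and call $y_0$ the image of $r'=0$. A radius $\delta$ is \emph{admissible} if
\[
\delta\sup_{|r'|\le\delta}|\nabla F|\le F(0)/10\qquad\text{for }F=\Phi,\ A,\ \omega .
\]

\subsection{The damped pendulum}
Let $\delta$ be admissible and let $O\Subset\{\omega>0\}$ be an open set containing $\{|r'|\le\delta\}$. Take $p_0>0$ small. Take a cutoff $\chi(r)$ equal to $1$ on $\{r'\in O,\ |p|\le p_0\}$, and vanishing if $|p|\ge2p_0$ or if $r'$ is outside a small neighborhood of $O$. Then take $w>0$ small and put
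\[
H_0=h(r)-w^2\chi(r)\sin^2x,\qquad \B_\delta=\{|r'|\le\delta,\ |p|\le p_0\}.
\]
The field $v_{H_0,\eta}$ commutes with translations of $\theta'$. Where $\chi=1$ it reduces to
\begin{equation}\label{red}
\dot x=\partial_pK,\qquad \dot p=w^2\sin2x-\eta(p+\Phi),\qquad \dot r'=-\eta r',
\end{equation}
and the pendulum energy $E=K-w^2\sin^2x$ satisfies
\begin{equation}\label{Edot}
\dot E=-\eta(\Phi\dot x+R)=-\eta\Psi\dot x .
\end{equation}
Here $R=p\,\partial_pK+r'\cdot\partial_{r'}K$, and $\Psi=\Phi+R/\partial_pK=\Phi+O(p)$ is smooth. Since $R=(A+\frac12r'\cdot\nabla A)p^2+O(p^3)$, for small $p_0$ we have
\[
\Phi(0)/2\le\Psi\le2\Phi(0),\qquad R\ge \mathrm{const}\cdot p^2\qquad\text{on }\B_\delta ,
\]
with a positive constant.

System \eqref{red} has four hyperbolic equilibria, given by $p=0$, $r'=0$, $w^2\sin2x=\eta\Phi(0)$. Two are sinks and two are saddles. They correspond to invariant $(n-1)$-tori in $\T^n\times\{r^k\}$, which we call \emph{equilibrium tori}. Later perturbations will vanish near them. By the stable manifold theorem, \emph{almost every orbit that tends to an equilibrium torus tends to a sink}.

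The separatrix $E=0$ has an upper and a lower branch over each of the cells $0<x<\pi$ and $\pi<x<2\pi$. Let $\Gamma_\pm$ be a branch on which $\pm p>0$, oriented by the flow. Define
\begin{equation}\label{m}
m_\pm(y)=-\frac1\omega\int_{\Gamma_\pm}\Psi\,dx=\mp\varphi(y)+O(w),\qquad \varphi=\frac{\pi\Phi}{\omega}.
\end{equation}
By symmetry, each half of a branch gives half of this integral. Near the separatrix we use the following first integrals of $X_{H_0}$:
\[
y=(H_0,J),\qquad u=\Lambda(y)-r_n,\qquad\text{so that}\quad E=u\,(\omega(y)+O(u)).
\]
We also use the two sections $\Sigma_\pm=\{x=\pi/2,\ \pm p>0\}$. Both lie in the first cell.

\subsection{Entering and leaving the resonance}
The next four lemmas concern orbits of $v_{H_0,\eta}$.

\begin{lemma}[Away from the resonance]\label{away}
As long as an orbit avoids the set $\supp\chi\cap\{|p|<p_0/4\}$, we have $r(t)=e^{-\eta t}r(0)+O(w^2)$, uniformly in $t\geq0$ and $\eta$.
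\end{lemma}
\begin{proof}
For $r'$ the formula is exact. In the region considered, the equation $h(\tilde r_1,r')=H_0$ defines a first integral $\tilde r_1$ of $X_{H_0}$. It equals $r_1$ off $\supp\chi$, and $\tilde r_1-r_1=O(w^2)$ in $C^1$. Thus $d\tilde r_1/dt=\eta Z\tilde r_1=-\eta(\tilde r_1+O(w^2))$.
\end{proof}

\begin{lemma}[Entrance]\label{entrance}
Let $\eta$ be small, and let an orbit start in $\B_\delta$ with $p=p_0/2$. Either it stays in $\B_\delta$, never meets $\Sigma_-$ and tends to an equilibrium torus, or it stays in $\B_\delta$ until it first meets $\Sigma_-$, and at that time $|u|\le5\eta\varphi(y_0)$.
\end{lemma}
\begin{proof}
Let $t_1\le\infty$ be the first time on $\Sigma_-$. Initially $E>0$, and $E$ decreases while $p>0$. On an interval before $t_1$ where $p<0$, the energy starts from a value $\le0$ and $x$ decreases by at most $2\pi$. So $E\le4\pi\eta\Phi(0)$ on such an interval. Hence $E$ never exceeds its initial value, which keeps $|p|<p_0$ up to time $t_1$.

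Suppose $t_1=\infty$. The lift of $x$ cannot cross $\pi/2+2\pi\Z$ from right to left, so $x\ge x_0$ for some $x_0$. The function $W=E+\eta\Phi\,(x-x_0)$ satisfies
\begin{equation}\label{W}
\dot W=-\eta R+\eta(x-x_0)\dot\Phi,\qquad \int_0^\infty|\dot\Phi|\,dt\le\delta\sup_{|r'|\le\delta}|\nabla\Phi| .
\end{equation}
Since $W+w^2\ge\eta\Phi\,(x-x_0)$, Gronwall's inequality bounds $W$, and hence $x$. Then $\int p^2dt<\infty$. As $\dot p$ and $\ddot p$ are bounded, $p\to0$ and $\dot p\to0$. By \eqref{red}, the orbit tends to an equilibrium torus.

Suppose $t_1<\infty$ and $E(t_1)<-\eta^{3/2}$. Let $t_2<t_1$ be the last time at which $E=-\eta^{3/2}$. On $[t_2,t_1]$ the orbit stays in the first cell. As long as $E\ge-w^2/2$, at a zero of $p$ we have $\eta^{3/2}\le w^2\sin^2x\le w^2/2$, so $\dot p$ has the sign of $\sin2x$. The orbit can therefore turn left only at some $x>\pi/2$, and after that it moves left until $t_1$. So $x$ increases on at most one subinterval, and $E\ge-\eta^{3/2}-2\pi\eta\Phi(0)$. This also shows that $E$ never reaches $-w^2/2$. In all cases $|E(t_1)|\le4\pi\eta\Phi(0)$, which gives the bound on $u$.
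\end{proof}

The \emph{offset} of a point of $\Sigma_\sigma$, $\sigma=\pm$, is the number
\[
\Delta=u/\eta+m_\sigma(y)/2 .
\]

\begin{lemma}[Following the separatrix]\label{follow}
Let an orbit start on $\Sigma_\sigma$ with bounded offset $\Delta$. Define
\[
\sigma_0=\sigma,\quad \Delta_1=\Delta,\quad \sigma_i=\sigma_{i-1}\sgn\Delta_i,\quad \Delta_{i+1}=\Delta_i+m_{\sigma_i}(y).
\]
Fix $j$ and suppose $\Delta_1,\dots,\Delta_j$ are bounded away from $0$. As $\eta\to0$, the orbit passes near $j$ successive saddles in a time $O(\eta^{-1/2})$. At the $i$-th one $u=\eta(\Delta_i+o(1))$, and the orbit leaves it along a branch of sign $\sigma_i$.
\end{lemma}
\begin{proof}
In a time $O(\eta^{-1/2})$, $y$ changes by $O(\sqrt\eta)$. By \eqref{Edot} and \eqref{m}, $u/\eta$ then changes by $m_\pm/2+o(1)$ along each half of a branch. Consider a small neighborhood of a saddle. If $E\ge c\eta$ there, with $c>0$, then $|p|\ge c'\sqrt\eta$ and the orbit passes over the saddle in a time $O(\eta^{-1/2})$. If $E\le-c\eta$, then $|\sin x|\ge c'\sqrt\eta$. So $\dot p$ has a constant sign and modulus at least $c''\sqrt\eta$, and the orbit turns back exactly once, in a time $O(\eta^{-1/2})$.
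\end{proof}

\begin{lemma}[Permanent capture]\label{capture}
Suppose that at some time $|r'|\le\delta$, $\pi<x<2\pi$ and
\[
E+\eta\Phi\,(x-\pi)<-\pi\eta\,\delta\sup_{|r'|\le\delta}|\nabla\Phi| .
\]
Then the orbit stays in the second cell and in $\B_\delta$, and it tends to an equilibrium torus.
\end{lemma}
\begin{proof}
Use \eqref{W} with $x_0=\pi$. While the orbit is in the cell, $E\le W<0$. On the walls of the cell $W\ge0$. So the orbit never leaves, and it converges as in Lemma \ref{entrance}.
\end{proof}

\section{Transport along a resonance}\label{sec:trans}

\subsection{Return maps}
On $\Sigma_\pm$ we use the coordinates $(u,y,s,\psi)$, where $y=(c,J)$ and
\[
s=\theta_n\in(0,2\pi),\qquad \psi=(\theta_2,\dots,\theta_{n-1})+s\,\partial_J\Lambda(y)\in\T^{n-2}.
\]
On a level $c=\mathrm{const}$ the symplectic form is $dJ\wedge d\psi-du\wedge ds$. A function $F$ generates on it the flow
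\begin{equation}\label{flow}
\dot u=\partial_sF,\qquad \dot s=-\partial_uF,\qquad \dot J=-\partial_\psi F,\qquad \dot\psi=\partial_JF .
\end{equation}
An orbit of $X_{H_0}$ that leaves $\Sigma_\sigma$ with a small $u$ of sign $\sigma\sigma'$ next meets $\Sigma_+\cup\Sigma_-$ on $\Sigma_{\sigma'}$. It passes near $q(\sigma,\sigma')$ saddles, where $q=2$ if $\sigma=\sigma'$ and $q=1$ otherwise. The following lemma is proved in Appendix \ref{app}. Its estimates are uniform on compact sets of $y$.

\begin{lemma}[Waiting times]\label{wait}
Fix $\sigma,\sigma'$. For large $\tau$ there is a unique small $u=u_\tau(y)$ of sign $\sigma\sigma'$ for which the real lift of $s$ advances by $\tau$ during this passage. Moreover:
\begin{enumerate}
\item[(a)] $u_\tau$ tends to $0$ exponentially in $\tau$, and each derivative of $u_\tau(y)$ in $(\tau,y)$ is $O(\tau^C|u_\tau(y)|)$ for some $C$;
\item[(b)] $\psi$, computed with the lift of $s$, advances by $\beta(y)+o(1)$ as $\tau\to\infty$, where $\beta$ is smooth;
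\item[(c)] the time between the middle of a branch and the closest approach to a saddle (where $p\sin x=0$) is $(2\mu)^{-1}\log(1/|u|)+O(1)$, where $\mu=w\sqrt{2A(y)}$ is the exponent of the saddle.
\end{enumerate}
\end{lemma}

\subsection{Kicks}
Near $\Sigma_\sigma\cap\{u=0\}$ take a flow box of $X_{H_0}$. Its coordinates are the time $t$ from the section, with $|t|\le2t_0$, and the coordinates $(c,r',\theta')$ of the point of the section on the same orbit. The symplectic form is $dc\wedge dt+dr'\wedge d\theta'$.

Let $F(c,r',\theta')$ be small and compactly supported, and let $\varpi(t)$ be a bump function of integral $1$. Define $H$ in the box by the implicit equation
\[
H=c+\varpi(t)F(H,r',\theta'),
\]
and put $H=H_0$ elsewhere. Then $H-H_0$ is supported in $\supp\varpi\times\supp F$, and it is small in $C^\ell$ when $F$ is. The level $H=c_0$ is also a level of $c+\varpi(t)F(c_0,r',\theta')$. So crossing $\supp\varpi$ applies exactly the time-one map of \eqref{flow}. We call this modification a \emph{kick}.

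We fix three bump functions. \emph{Landing} kicks act in $-2t_0<t<-t_0$, \emph{translation} kicks in $-t_0<t<0$, and \emph{take-off} kicks in $0<t<t_0$.

For a compact set $Y\subset\mathcal Y$ and a compact interval $I\subset(0,2\pi)$, write
\[
[\sigma,Y,I]=\{u=0,\ y\in Y,\ s\in I\}\subset\Sigma_\sigma .
\]
A \emph{displacement} is a vector $b\in\{0\}\times\R^{n-2}$: it changes $J$ and keeps the energy. Non-zero displacements exist because $n\ge3$. All sets of $y$ used below are assumed to lie in the image of $O$.

\subsection{Moving a piece of separatrix}

\begin{prop}[Transfer]\label{transfer}
Let $Y$ be compact, let $b$ be a displacement, let $\sigma,\sigma^\circ,\sigma'$ be signs, and let $\kappa>0$. Let $I,I'$ be intervals of lengths $\lambda,\lambda'$, and let $I^\circ$ be an interval disjoint from both. There is an arbitrarily small perturbation $H$ of $H_0$, made of
\begin{itemize}
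\item take-off kicks supported arbitrarily near $[\sigma,Y,I]$,
\item kicks of the three types supported arbitrarily near $[\sigma^\circ,Y+[0,b],I^\circ]$,
\item landing kicks supported arbitrarily near $[\sigma',Y+b,I']$,
\end{itemize}
and a compact set $G\subset Y\times\T^{n-2}$ whose fibers have relative measure at least $1-\kappa$, with the following properties.
\begin{enumerate}
\item[(i)] The flow of $X_H$ takes each point $z=(0,y,s,\psi)\in[\sigma,Y,I]$ with $(y,\psi)\in G$ to a point $z'=(0,y+b,s',\psi')\in[\sigma',Y+b,I']$, in bounded time. The map $s\mapsto s'$ is affine, and for fixed $(y,s)$ the map $\psi\mapsto\psi'$ is injective and preserves measure. In between, the orbit crosses the flow boxes only with $s\in I^\circ$.
\item[(ii)] An orbit of $v_{H,\eta}$ that starts on $\Sigma_\sigma$ within $O(\eta)$ of $z$ arrives on $\Sigma_{\sigma'}$ within $O(\eta)$ of $z'$. For small $\eta$, uniformly in $z$, its initial and final values $u,u'$ satisfy
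\[
\Big|\frac{\lambda'u'-\lambda u}{\eta}-\frac{q(\sigma,\sigma^\circ)}2\lambda\,m_\sigma(y)-\frac{q(\sigma^\circ,\sigma')}2\lambda'\,m_{\sigma'}(y+b)\Big|\le\kappa .
\]
\end{enumerate}
\end{prop}

\begin{proof}
We choose in turn a number of steps $M$, a length $\lambda^\circ$, and a winding number $N$.

\smallskip\noindent\emph{Step 1: translations.} A translation of $J$ is not Hamiltonian on the whole $\psi$-torus, so we realize it separately on cubes. Tile $\T^{n-2}$ by $2^{n-2}$ closed cubes $C_i$ of side $\pi$. Choose $f_i\in C^\infty(\T^{n-2})$ with $\nabla f_i=-b$ near $C_i$. Choose disjoint intervals $I_i^\circ\subset\operatorname{int}I^\circ$, and cutoffs $\chi_i(u,y,s)$ with disjoint supports, equal to $1$ near $[\sigma^\circ,Y+[0,b],I_i^\circ]$. The translation kick is
\[
M^{-1}\sum\nolimits_i\chi_i(u,y,s)f_i(\psi).
\]
Fix $M$ so large that it is as small as required, and put $Y_j=Y+jb/M$. On $\{u=0,\ y\in Y_j,\ s\in I_i^\circ,\ \psi\in C_i\}$, with $j<M$, this kick adds $b/M$ to $y$ and changes nothing else.

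\smallskip\noindent\emph{Step 2: steering.} We must arrange that $s\in I_i^\circ$ whenever the orbit arrives with $\psi\in C_i$. In each $I_i^\circ$ choose disjoint intervals $I_{j,i}$, $1\le j\le M$, of length $\lambda_j=\lambda^\circ$. Choose closed cubes $C_i'\subset\operatorname{int}C_i$ of total relative measure at least $1-\kappa/M$. Choose cutoffs $\varsigma_i(\psi)$ supported in $\operatorname{int}C_i$ and equal to $1$ near $C'_i$. The levels $1\le j\le M$ lie on $\Sigma_{\sigma^\circ}$. The levels $0$ and $M+1$ lie on $\Sigma_\sigma$ and $\Sigma_{\sigma'}$. They have a single index $i=*$, with
\[
I_{0,*}=I,\quad I_{M+1,*}=I',\quad \lambda_0=\lambda,\quad \lambda_{M+1}=\lambda',\quad \varsigma_*=1 .
\]

Consider the passage from level $j$ to level $j+1$, for $0\le j\le M$, with its functions $u_\tau$ and $\beta$ from Lemma \ref{wait}. For each pair $(i,i')$ let $s\mapsto s'$ be the increasing affine bijection $I_{j,i}\to I_{j+1,i'}$, and put
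\[
\bar u=u_{2\pi N+s'-s}(y),\qquad \beta_j(y)=\beta(y)-2\pi N\partial_J\Lambda(y).
\]
We may view $\bar u$ as a function of $(s,y)$ or of $(s',y)$. As take-off and landing kicks we use, respectively,
\[
\varsigma_{i'}(\psi+\beta_j(y))\int^{s}\bar u\,ds\qquad\text{and}\qquad-\varsigma_i(\psi-\beta_j(y))\int^{s'}\bar u\,ds',
\]
with integrals starting at the left ends of the intervals. The first is cut off near $\{u=0,\ y\in Y_j,\ s\in I_{j,i}\}$ and the second near $\{u=0,\ y\in Y_j,\ s'\in I_{j+1,i'}\}$. These cutoffs do not depend on $N$, and they keep the intervals $I_{j,i}\subset I^\circ$ apart from one another and from $I\cup I'$. We sum over $j,i,i'$. The derivatives of $\beta_j$ are $O(N)$. By Lemma \ref{wait}(a), these kicks therefore tend to $0$ in $C^\infty$ as $N\to\infty$.

For $(y,\psi)\in Y\times\T^{n-2}$ put $\psi_0=\psi$ and $\psi_{j+1}=\psi_j+\beta_j(y+jb/M)$. Let $G$ be the set where each $\psi_j$, $1\le j\le M$, lies in some cube $C'_{i_j}$. Its fibers have relative measure at least $1-\kappa$.

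For $(y,\psi)\in G$ and large $N$, we claim that the orbit meets level $j\le M$ at $u=0$, $y+jb/M$, $s\in I_{j,i_j}$, with angle $\psi_j+o(1)$. Assume this for $j$. The only active take-off term is $(i_j,i_{j+1})$, and its cutoffs equal $1$ near the orbit. By \eqref{flow} it sends $u$ to $\bar u$, keeps $y$ and $s$, and moves $\psi$ by $o(1)$. The passage then leads to $s'$ and to $\psi_{j+1}+o(1)$. There the only active landing term is again $(i_j,i_{j+1})$, and it brings $u$ back exactly to $0$. If $j<M$, the translation follows. This proves the claim, and the arrival at level $M+1$.

The same holds for all nearby points of $\{u=0\}$. For fixed $(y,s)$ the map $\psi\mapsto\psi'$ is locally a translation. It is injective because the return maps are. This proves (i).

\smallskip\noindent\emph{Step 3: a first integral.} Near the orbit from $z$ to $z'$, let $U$ be the first integral of $X_H$ that equals $\lambda'u$ on the last section. Along $v_{H,\eta}$ we have $\dot U=\eta\,dU(Z)$. By smooth dependence on $\eta$,
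\begin{equation}\label{U}
\lambda'u'=U(\text{initial point})+\eta\int dU(Z)\,dt+O(\eta^2),
\end{equation}
where the integral is taken along the Hamiltonian orbit.

The function $U$ vanishes on the hypersurface $S$ swept by the orbits issued from $\{u=0\}$ near $z$. Consider a section $t=\mathrm{const}$ of a flow box, outside the three windows. On it $S$ is a graph $u=\hat u(s,y)$, where $\hat u$ is $0$ or $\bar u$. When $q=2$, $S$ is also such a graph on the middle section $x=3\pi/2$. Indeed, since $H_0$ is $\pi$-periodic in $x$, the orbit meets that section at the phase $(s+s')/2+\pi N$. On each of these sections, along $S$,
\[
dU=\nu\,d(u-\hat u)\qquad\text{for some factor }\nu .
\]

To find $\nu$, let $\hat s\in[0,1]$ be the affine coordinate of the initial phase in $I$, viewed as a function on $S$. The Hamiltonian field of $U$ on an energy level of a section is tangent to $S$. By \eqref{flow}, the derivative of $\hat s$ along it is $-\nu\,\partial\hat s/\partial s$. The maps between sections are symplectic, so this number is the same on all of them. On the last one it equals $-1$. Hence $\nu=\partial s/\partial\hat s$, that is,
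\[
\nu=\lambda_j\ \text{ at level }j,\qquad \nu=\tfrac12(\lambda_j+\lambda_{j+1})\ \text{ on a middle section.}
\]
In particular $U(\text{initial point})=\lambda u+O(\eta^2)$.

\smallskip\noindent\emph{Step 4: the integral.} Cut the orbit at the sections and at its closest approaches to the saddles. Each arc so obtained runs along half of a branch. Outside the kicks, the covector $dU-\nu\,du$ on such an arc is transported by the linearized flow of $H_0$. At the section end it has size $O(N^C|u|)$, by Lemma \ref{wait}(a).

In the linearized equations, $\delta r'$ is constant and $\delta\theta'$ is given by a quadrature. Except during a bounded time, the matrix governing $(\delta x,\delta p)$ is as close as we wish to that of the saddle. So the linearized flow and its inverse are $O(e^{3\mu|t|/2})$ on the arc. By Lemma \ref{wait}(c), this is $O(|u|^{-3/4})$. Thus $dU-\nu\,du=O(N^C|u|^{1/4})$, and its integral tends to $0$ as $N\to\infty$.

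Inside the landing and take-off windows, $dU=\lambda_j\,du+o(1)$. Where a translation acts, $dU=O(\lambda^\circ)$. Finally $du(Z)=-\Psi\dot x/\omega+O(u)$, and the integral of this along half of a branch tends to $m_\pm/2$.

Let $\sigma_j$ be the sign of level $j$. For both values of $q$, the passage from level $j$ to level $j+1$ therefore contributes
\[
\tfrac12\,q(\sigma_j,\sigma_{j+1})\big(\lambda_jm_{\sigma_j}+\lambda_{j+1}m_{\sigma_{j+1}}\big)(y+jb/M)+O(\lambda^\circ)+o(1)
\]
to the integral in \eqref{U}. The constant in $O(\lambda^\circ)$ does not depend on $\lambda^\circ$ or $N$. The sum over $j$ consists of the two terms in (ii) and an error $O(M\lambda^\circ)+o(1)$. It remains to take $\lambda^\circ$ small, then $N$ large, then $\eta$ small.
\end{proof}

\subsection{Prescribing the offset}
We now join two transfers. The length of the intermediate interval is a free parameter, and it tunes the final offset. We also split the incoming phases into $L$ parts, which divides the spread of the offset by $L$.

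\begin{prop}[Conveyor]\label{conveyor}
Let $\delta$ be admissible and let $Y$ be the image of $\{|r'|\le\delta\}$. Fix a sign $\sigma$, numbers $\Theta\in[1,2]$ and $\kappa>0$, and displacements $b_i,b_i'$, $1\le i\le L$. Assume that the $2L+1$ sets $Y$, $Y+b_i$, $Y+b_i'$ are pairwise disjoint, and that $Y$ misses every $Y+[b_i,b_i']$.

Then there is an arbitrarily small perturbation $H$ of $H_0$ by kicks such that the following holds for small $\eta$. For every $(x,p,r')$ with $p=p_0/2$ and $|r'|\le\delta$, and for all $\theta'$ outside a set of relative measure $\kappa$, the orbit of $v_{H,\eta}$ does one of two things.
\begin{enumerate}
\item[(i)] It stays in $\B_\delta$ and tends to an equilibrium torus.
\item[(ii)] It stays in $\B_\delta$ until it meets $\Sigma_-$. A bounded time later it is on $\Sigma_\sigma$ at $y+b_i'+O(\eta)$, for some $i$ and some $y\in Y$, with an offset satisfying
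\begin{equation}\label{offset}
\big|\Delta-\Theta\,m_{-\sigma}(y+b_i)-\tfrac32m_\sigma(y+b_i')\big|\le50\,\varphi(y_0)/L .
\end{equation}
It then leaves that flow box without meeting another kick.
\end{enumerate}
The kicks on $\Sigma_{-\sigma}$ lie over an arbitrarily small neighborhood of $\bigcup_i(Y+[0,b_i])$.
\end{prop}

\begin{proof}
Take $s_0\in(0,1)$ small. Choose disjoint intervals $I_1,\dots,I_L\subset(s_0,2\pi)$ of length $\lambda<2\pi/L$ that fill all but a fraction $\kappa/2$ of the circle. Put $q=q(-,-\sigma)$ and $\lambda_1=2\Theta/(q+1)\le2$. For each $i$ apply Proposition \ref{transfer} twice, with a small tolerance $\kappa'$:
\[
[-,Y,I_i]\longrightarrow[-\sigma,\ Y+b_i,\ [1,1+\lambda_1]]\longrightarrow[\sigma,\ Y+b_i',\ [1,2]] .
\]
Take $\sigma^\circ=-$ in the first transfer and $\sigma^\circ=\sigma$ in the second. As intervals $I^\circ$ use $2L$ disjoint intervals in $(0,s_0)$. Kicks of different transfers have disjoint supports, and the orbits of one transfer avoid the kicks of the others. So all the kicks can be applied together. Those on $\Sigma_{-\sigma}$ lie where claimed. Those on $\Sigma_+$ lie near the sets $Y+[b_i,b_i']$, hence away from $\B_\delta$.

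Apply Lemma \ref{entrance} to the orbit of $v_{H_0,\eta}$ with the same initial point. If this orbit never meets $\Sigma_-$, it meets no kick, and we are in case (i). Otherwise it arrives on $\Sigma_-$ with $|u|\le5\eta\varphi(y_0)$, within $O(\eta)$ of some $y\in Y$. Neither $u$ nor $y$ depends on $\theta'$, and $(s,\psi)$ is uniformly distributed when $\theta'$ is. If $s\in I_i$, the orbit has met no kick, so it is also an orbit of $v_{H,\eta}$.

By Proposition \ref{transfer}(i), both transfers apply except for a fraction $2\kappa'$ of the angles $\psi$. Adding the two estimates of Proposition \ref{transfer}(ii), we get
\[
\Delta=\lambda\Big(\frac u\eta+m_-(y)\Big)+\frac{q+1}2\lambda_1m_{-\sigma}(y+b_i)+\frac32m_\sigma(y+b_i')
\]
up to an error $2\kappa'+O(\eta)$. Since $|m_-|\le2\varphi(y_0)$ on $Y$, the first term is at most $14\pi\varphi(y_0)/L$ in modulus. For small $\kappa'$ this gives \eqref{offset}.
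\end{proof}

Before it reaches $p=p_0/2$, an incoming orbit will follow a flow that commutes with translations of $\theta'$. So the proposition applies, for each fixed initial action, to all initial angles outside a set of relative measure $\kappa$.

\section{Capture into a prescribed resonance}\label{sec:A}

Let $k$ be primitive with $k\cdot\alpha<0$. Cones have their vertex at $r=0$.

\subsection{A trap for a narrow beam}

\begin{prop}[Trap]\label{trap}
Assume $\nabla h(r^k)\ne0$. Let $V_0$ be a small closed ball centered at $r^k$, and fix $\eps$ and $\ell$. There is an open cone $\Cc\ni k$ with the following property. For every $\kappa>0$ there is $f^{\rm tr}$, supported in $\T^n\times V_0$ and with $\|f^{\rm tr}\|_{C^\ell}<\eps$, such that the following holds for small $\eta$. For every $r\in\Cc$ with $|r|>\max_{V_0}|\cdot|$, and for all $\theta$ outside a set of relative measure $\kappa$, the orbit of $(\theta,r)$ under $v_{h+f^{\rm tr},\eta}$ enters $\T^n\times V_0$, stays there, and tends to an equilibrium torus.
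\end{prop}

It will be important that $\Cc$ does not depend on $\kappa$.

\begin{proof}
Choose the basis so that $\omega(0)>0$. Fix $H_0$, with $\supp\chi$ well inside $V_0$. By \eqref{Edot} and \eqref{m},
\[
a:=-\frac{m_+(y_0)+m_-(y_0)}2=\frac1{2\omega}\int_{\Gamma_+\cup\Gamma_-}R\,dt>0 .
\]
Take $\sigma=+$ and define $\Theta$ by $\Theta m_-(y_0)+\frac32m_+(y_0)=a$. Then $\Theta=\frac32+O(w)\in[1,2]$.

Choose $L$ with $50\varphi(y_0)/L<a/4$. Choose an admissible $\delta_1$ so small that on $|r'|\le\delta_1$
\[
|m_\pm-m_\pm(y_0)|<a/20,\qquad \pi\delta_1\sup|\nabla\Phi|<\omega(0)\,a/8 .
\]
Choose a small displacement $b\ne0$ and put $b_i=2ib$, $b_i'=(2i+1)b$. Finally choose $\delta$ so small that $\operatorname{diam}Y<|b|$. For small $b$, the set $Y+[0,b_L']$ lies over $\{|r'|<\delta_1/2\}$. None of these choices involves $\kappa$.

If $\Cc$ is narrow enough, Lemma \ref{away} shows that the orbits in the statement reach $p=p_0/2$ with $|r'|\le\delta$. Apply Proposition \ref{conveyor}. In case (i) there is nothing to prove. In case (ii), \eqref{offset} gives $a/2\le\Delta\le3a/2$. In Lemma \ref{follow} we then have
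\[
\Delta_1\ge a/2,\qquad \Delta_3=\Delta+m_++m_-\le-a/4,\qquad \Delta_2=\Delta_3-m_-<\Delta_3 .
\]
So the orbit passes over $x=\pi$ into the second cell, where there are no kicks. It turns near $x=2\pi$, and it turns again at $x=\pi+O(\sqrt\eta)$ with $E=\eta\omega(\Delta_3+o(1))$. Lemma \ref{capture}, with radius $\delta_1$, applies at that moment.
\end{proof}

\subsection{Two barriers around the torus}
Let $P\ne0$ be the point of $\R k$ with $h(P)=h(0)$, so that $r^k$ lies between $0$ and $P$. Let $\xi$ be a unit vector orthogonal to $\alpha$ and to $\nabla h(P)$. We assume
\begin{equation}\label{nd}
\nabla h(r^k)\ne0,\qquad \alpha,\ \nabla h(P)\ \text{ linearly independent},\qquad D^2h(P)[\xi,P]\ne0 .
\end{equation}
These conditions can be achieved by arbitrarily small changes of $h$ that are supported near $r^k$ and $P$ and vanish on $\R k$. For the first two, add cut-off linear forms vanishing at $k$. Then choose $\xi$. For the third, add a cut-off multiple of $(k\cdot(r-P))\,\mathsf l(r)$, where $\mathsf l$ is linear with $\mathsf l(k)=0$ and $\mathsf l(\xi)=1$. This keeps $\nabla h(P)$.

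Choose $\zeta\in\Z^n$ with $\zeta\cdot\alpha>0$ and $\zeta\cdot\nabla h(P)>0$. As in section \ref{sec:coord}, the map
\begin{equation}\label{chart}
r\mapsto\big(h(r),\ r\bmod\operatorname{span}(\xi,\zeta)\big)
\end{equation}
is a chart of $\{\xi\cdot\nabla h=0,\ \zeta\cdot\nabla h>0\}$ with convex image. Let $\gamma$ be the arc from $0$ to $P$ that is a segment in this chart. It lies in $\{h=h(0)\}$. At $0$ it is tangent to the hyperplane $(Q\xi)^\perp$, where $Q=D^2h(0)$.

Fix the following data:
\begin{itemize}
\item a closed cone $D$ that meets $\gamma\cup(Q\xi)^\perp$ only at $0$;
\item a neighborhood $V$ of $\gamma$ and an open cone $\Cc\ni P$;
\item radii $0<\rho_1<|P|$ and $0<\rho_2\le\rho$.
\end{itemize}
Put $\Pi=\T^n\times(\Cc\cap\{|r|=\rho_1\})$. An orbit is \emph{diverted} if it reaches $\Pi$ and its action stays until then in $D\cup V\cup(\Cc\cap\{|r|\ge\rho_1\})$. It is \emph{held} if its action stays in $D\cup V$ and it tends to an equilibrium torus of one of the two resonances constructed below.

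\begin{prop}[Barriers]\label{barrier}
For every $\kappa>0$ there are $T>0$ and an arbitrarily small $f^{\rm ba}$, supported in $\T^n\times(V\setminus\{0\})$, such that for small $\eta$ the field $v_{h+f^{\rm ba},\eta}$ has the following properties.
\begin{enumerate}
\item[(i)] For each $r\in D$ with $|r|\ge\rho_2$, and all $\theta$ outside a set of relative measure $\kappa$, the orbit of $(\theta,r)$ is diverted or held.
\item[(ii)] The points with $r\in D$ and $\rho_2\le|r|\le\rho$ that are not diverted by time $T/\eta$ have measure at most $2\kappa\Leb B_\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the end points.} Near $\gamma$ put $\Xi=\xi\cdot\nabla h/\zeta\cdot\nabla h$. On $\gamma$ put
\[
\varphi_*(r)=\frac{D^2h(r)[\xi,r]}{D^2h(r)[\xi,\xi]\;\zeta\cdot\nabla h(r)} .
\]
Then $\varphi_*(0)=0$ and $\varphi_*(P)\ne0$. By \eqref{nd} there is a small ball $V_1\Subset\Cc\cap\{|r|>\rho_1\}$ centered at $P$ in which $Z\Xi$ has a constant sign $\iota$. Choose three distinct points $P^\circ$, $P_\iota$, $P_{-\iota}=P$, in this order along $\gamma$. Take them so close that the subarc joining them lies in $\operatorname{int}V_1$ and $\varphi_*$ varies on it by less than one percent. Let $\gamma_\pm$ be the subarc from $0$ to $P_\pm$.

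\smallskip\noindent\emph{Step 2: the resonances.} For small $d>0$ choose primitive vectors $k_\pm\in\Z^n$ whose directions are within $d^2$ of those of $\pm\xi-d\zeta$. Then $k_\pm\cdot\alpha<0$. Near $\gamma$, the corresponding resonances $\M_\pm$ satisfy $\Xi=\pm d+O(d^2)$.

For each of them choose the basis so that $\zeta\in\R k_\pm+\R_{>0}e_n$. Then $\omega$ is a positive constant times $\zeta\cdot\nabla h$, and $J$ represents $r\bmod\operatorname{span}(k_\pm,\zeta)$. Up to a linear change of $J$, the chart $y$ is $O(d)$-close to \eqref{chart}. By \eqref{Phi}, a positive constant multiple of $\varphi$ converges to $\pm\varphi_*$ as $d\to0$. Also $|k_\pm|\Phi(0)$ is of exact order $d$, and $|k_\pm|\nabla\Phi=O(|r'|)$. So for each fixed $C$ the radius $Cd$ is admissible when $d$ is small.

Let $D_\pm=D\cap\{\pm r\cdot Q\xi>0\}$. On $D_\pm$ near $0$, the function $\pm\Xi$ is positive and comparable to $|r|$. Hence each ray of $D_\pm$ crosses $\M_\pm$ at a distance from $0$ between $d/C_0$ and $C_0d$, with $C_0$ independent of $d$. Take $\delta=2C_0d$. Since $\Phi>0$ on $|r'|\le\delta$, the inward ray crosses $\M_\pm$ there transversally, coming from $p>0$.

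Take $L=1$. Let $b_1$ and $b_1'$ be the displacements given by the $J$-coordinates of $P^\circ$ and $P_\pm$. The set $Y$ shrinks to a point as $d\to0$. So the hypotheses of Proposition \ref{conveyor} hold, and $Y+b_1'$ misses $Y+[0,b_1]$. Choose $O$, and then $p_0$ small, so that $\supp\chi_\pm$ lies in the $O(d)$-neighborhood of $\gamma_\pm$ and in $\{|\Xi\mp d|<d/2\}$. The two supports are disjoint and lie in $V\setminus\{0\}$.

Choose $w$ small. For each resonance apply Proposition \ref{conveyor} with $\Theta=1$ and with $\sigma$ equal to the sign of $\varphi$ on $Y+b_1'$. Let $f^{\rm ba}$ be the sum of the two resulting perturbations of $h$.

\smallskip\noindent\emph{Step 3: arrival.} On $D$ the distance to $\gamma$ is at least a constant times $|r|$. So a ray of $D_\pm$ can meet the supports only where $|r|=O(d)$. There $\pm\Xi>0$, so it meets only $\supp\chi_\pm$, and only near its crossing with $\M_\pm$. By Lemma \ref{away} the orbit reaches $p=p_0/2$ with $|r'|\le\delta$, and Proposition \ref{conveyor} applies. In case (i) of that proposition the orbit is held.

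\smallskip\noindent\emph{Step 4: release.} Consider case (ii), and put $\bar\varphi=|\varphi(y_0+b_1')|$. The ratio $\varphi(y_0)/\bar\varphi$ tends to $0$ with $d$. On $Y+b_1$ and $Y+b_1'$, both $m_{-\sigma}$ and $-m_\sigma$ are within two percent of $\bar\varphi$. So \eqref{offset} gives
\[
-0.6\,\bar\varphi\le\Delta\le-0.4\,\bar\varphi,\qquad \Delta+m_{-\sigma}\ge0.3\,\bar\varphi .
\]
By Lemma \ref{follow}, the orbit turns at the first saddle and passes over the second, with $E>0$ and $\sgn p=-\sigma$.

Here $\Psi$ has sign $\sigma$. From then on $\dot E=\eta|\Psi\dot x|\ge c\eta\sqrt E$, where $c>0$ does not depend on $p_0$ or $w$. The orbit therefore reaches $|p|=p_0/2$ in a time $O(p_0)/\eta$. Meanwhile $r'$ moves by $O(p_0)$, so it stays in $O$ and away from the kicks on $\Sigma_{-\sigma}$. Since $Zp=-(p+\Phi)$ has sign $-\sigma$, Lemma \ref{away} shows that the orbit leaves $\{|p|\le2p_0\}$, at a point within $O(d)$ of $P_\pm$.

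It then moves radially inside $\Cc$. We check that it meets neither support before $|r|=\rho_1$.
\begin{itemize}
\item Outside $V_1$ it stays at a distance from $\gamma$ bounded below independently of $d$, because $h<h(0)$ on the open segment $(0,P_\pm)$.
\item Inside $V_1$ it cannot re-enter its own layer $\{|p|\le2p_0\}$, on which $Zp$ has a constant sign.
\item An orbit released near $P_\iota$ has $\iota\,\Xi>0$ and increasing in $V_1$, while $\iota\,\Xi<0$ on the other support.
\item An orbit released near $P_{-\iota}=P$ stays near the segment $(0,P]$, which misses $\gamma_\iota$.
\end{itemize}
So the orbit is diverted. This proves (i).

\smallskip\noindent\emph{Step 5: time.} Put $T_0=\log(2C_0\rho/d)$. By time $T_0/\eta$, every orbit considered in (ii) has entered the box $\B_\delta$ of its resonance. Apart from the exceptional fraction $\kappa$, those that have not yet met $\Sigma_-$ are still in that box. The field has divergence $-n\eta$, so their initial points have measure at most $e^{nT_0}\Leb\B_\delta$. This is $O(p_0)$, and $p_0$ is chosen after $d$. The remaining orbits are diverted by time $T/\eta$, where $T=T_0+1+\log(2|P|/\rho_1)$.
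\end{proof}

\subsection{Assembling the pieces}\label{sec:assemble}
Assume \eqref{nd} and fix $D$. Since $P\in\gamma$, the cone $D$ does not contain $r^k$. Choose the ball $V_0$ inside $\{h<h(0)\}\setminus D$, and choose $\rho_1$ with $\max_{V_0}|r|<\rho_1<|P|$. Take the cone $\Cc$ from Proposition \ref{trap}. Shrink it so that the compact set
\[
V_0\cup\big(\overline\Cc\cap\{\min\nolimits_{V_0}|\cdot|\le|r|\le\rho_1\}\big)
\]
lies in $\{h<h(0)\}$, and choose $V$ disjoint from this set.

A diverted orbit then misses $\supp f^{\rm tr}$ until it reaches $\Pi$. An orbit issued from $\Pi$ and caught by the trap misses $\supp f^{\rm ba}$. So the two propositions apply in succession to $h+f^{\rm ba}+f^{\rm tr}$. This remains true, with the same threshold on $\eta$, if $f^{\rm ba}$ and $f^{\rm tr}$ are translated independently in $\theta$.

\subsection{Proof of Theorem \ref{A}}
We may assume that $k$ is primitive and that $k\cdot\alpha<0$. We may also assume \eqref{nd}, by including the change of $h$ in $f$. The union of $(Q\xi)^\perp$ and the cone over $\gamma$ is closed, and it has measure zero because $n\ge3$. Choose $D$ and $\rho_2$ so that $\{r\in D,\ |r|\ge\rho_2\}$ contains all but a fraction $\kappa/4$ of $B_\rho$.

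Choose $V_0,\rho_1,\Cc,V$ as in section \ref{sec:assemble}, and apply Proposition \ref{barrier} with $\kappa/4$. This fixes $f^{\rm ba}$ and $T$. Only now apply Proposition \ref{trap}, with a tolerance $\kappa'$.

Let $\Pi'\subset\Pi$ be the set of points that the trap fails to catch. The flux of the vector field through $\Pi'$ is at most $C\eta\kappa'$, where $C$ depends only on $n$ and $\rho_1$. The backward flow expands volume by $e^{n\eta t}$. So the points whose orbits cross $\Pi'$ before time $T/\eta$ have measure at most
\[
\int_0^{T/\eta}e^{n\eta t}\,C\eta\kappa'\,dt\le C\,Te^{nT}\kappa' .
\]
Choose $\kappa'$ so that this is less than $\frac\kappa4\Leb B_\rho$. This choice does not depend on $\eta$. For all small $\eta$, a fraction at least $1-\kappa$ of $B_\rho$ then tends to the equilibrium tori over $r^k$. Almost all of these orbits tend to the two sinks. \qed

\section{Generic normal forms}\label{sec:B}

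For a general $H$ we do not control the dynamics far from the torus. Orbits may arrive after very long times and with a very uneven distribution. We therefore use a random perturbation that catches each \emph{individual} arriving orbit with high probability.

\subsection{A local random perturbation}

\begin{lemma}\label{random}
Let $h$ be smooth and uniformly convex, with $\alpha=\nabla h(0)\neq0$, and let $\rho,\kappa>0$. There is a family of uniformly arbitrarily small functions $f=O(r^2)$, supported in $\operatorname{int}B_\rho$ and indexed by a probability space, such that the following holds for small $\eta$. For every $z\in\partial B_\rho$, with probability at least $1-3\kappa$, the orbit of $z$ under $v_{h+f,\eta}$ tends to an equilibrium torus of a resonance, contained in $B_\rho\setminus\mathrm T^n_0$.
\end{lemma}

\begin{proof}
Fix a unit vector $\xi_0\perp\alpha$ and an integer $L>n/\kappa$. Choose symmetric matrices $Q_1,\dots,Q_L$, arbitrarily close to $Q=D^2h(0)$, such that any $n$ of the vectors $Q_i\xi_0$ are linearly independent. Let $h_i$ be $h$ plus the function $\frac12(Q_i-Q)r\cdot r$, cut off inside $\{|r|<\rho\}$. By compactness there is $c>0$ such that each $r\ne0$ lies in all but at most $n-1$ of the cones
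\[
D_i=\{r:\ |r\cdot Q_i\xi_0|\ge c|r|\}.
\]

Fix $i$ and a unit vector $e$ orthogonal to $\alpha$ and to $Q_i\xi_0$. Consider primitive vectors $k$ with $k\cdot\alpha<0$ and $k/|k|\to e$, and apply section \ref{sec:A} to $h_i$. Then $P\to0$ and $\nabla h_i(P)=\alpha+Q_iP+O(|P|^2)$. The vector $Q_ie$ is not parallel to $\alpha$, since $e\cdot Q_ie>0=e\cdot\alpha$. So the plane spanned by $\alpha$ and $\nabla h_i(P)$ tends to the plane spanned by $\alpha$ and $Q_ie$. This limit is orthogonal to $\xi_0$.

We may therefore take $\xi\to\xi_0$ and keep $\zeta$ fixed. Then $\gamma$ shrinks to $0$. On $\gamma$ we have $r\cdot Q_i\xi=O(|r|^2)$. So for a suitable $k$ the arc $\gamma$ lies in $\{|r|<\rho\}$, and $D_i$ meets $\gamma\cup(Q_i\xi)^\perp$ only at $0$. These properties survive the small change of $h_i$ that gives \eqref{nd}.

Section \ref{sec:assemble}, with $D=D_i$ and $\rho_2=\rho$, provides $f_i^{\rm ba}$ and $f_i^{\rm tr}$ supported in $\operatorname{int}B_\rho$, each with tolerance $\kappa$. Put
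\[
f=h_i-h+f_i^{\rm ba}(\theta+\vartheta,r)+f_i^{\rm tr}(\theta+\vartheta',r),
\]
where $i\in\{1,\dots,L\}$ and $\vartheta,\vartheta'\in\T^n$ are independent and uniform.

Let $z=(\theta,r)\in\partial B_\rho$. With probability at least $1-\kappa$ we have $r\in D_i$. Given such an $i$, Proposition \ref{barrier}(i) shows that the orbit is held or diverted, except for a fraction $\kappa$ of the $\vartheta$. If it is diverted, the point where it reaches $\Pi$ does not depend on $\vartheta'$. By Proposition \ref{trap} it is then caught, except for a fraction $\kappa$ of the $\vartheta'$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Let $\mathcal O_j$ be the set of $H\in\mathcal K^\alpha$ such that $\Leb(\Bas(H,\eta)\cap B_j)<1/j$ for some $\eta\in(0,1/j)$. It suffices to prove that the interior of $\mathcal O_j$ is dense. Fix $H$, $j$ and an order of differentiability $\ell\ge2$.

\smallskip\noindent\emph{Step 1: integrability near the torus.} Since $\alpha$ is Diophantine, the Birkhoff normal form gives
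\[
H\circ g=h(r)+O(r^{\ell+1}),
\]
where $h$ is a polynomial with $\nabla h(0)=\alpha$ and $D^2h(0)$ positive definite. The map $g$ is a composition of time-one maps of Hamiltonians that are $O(r^2)$, and we take these with compact support.

For any function $F$, the bracket $[X_F,Z]$ is, up to sign, the Hamiltonian field of $r\cdot\partial_rF-F$. Hence $g^*Z=Z+X_S$ for some compactly supported $S=O(r^2)$. It follows that $g$ conjugates $v_{H',\eta}$ to $v_{H'',\eta}$, where $H''=(H'-\eta S)\circ g^{-1}$. Also $g$ preserves volume and fixes $\mathrm T^n_0$.

Put $C=g^{-1}(B_j)$. It is enough to find, arbitrarily near $H\circ g$ in $C^\ell$ and for an arbitrarily small $\eta$, a non-empty open set of $H'\in\mathcal K^\alpha$ with $\Leb(\Bas(H',\eta)\cap C)<1/j$.

Let $\kappa>0$. Cutting off the remainder gives $H^0\in\mathcal K^\alpha$, equal to $h$ on $B_{2\rho}$ and $O(\rho)$-close to $H\circ g$ in $C^\ell$. Take $\rho$ so small that $\Leb B_\rho<\kappa$ and that $h$ extends from $\{|r|\le2\rho\}$ to a uniformly convex function. Apply Lemma \ref{random}, and fix a small $\eta$.

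\smallskip\noindent\emph{Step 2: the arriving orbits.} For $H'\in\mathcal K^\alpha$, let $\mathcal A(H')$ be the set of points of $C$ whose forward orbit meets $\operatorname{int}B_{2\rho}$. It contains $\Bas(H',\eta)\cap C$, and it depends only on the values of $H'$ outside $\operatorname{int}B_{2\rho}$.

A small change of $H'$ could enlarge this set a great deal, so we first make it nearly maximal. Let $\mathcal V$ be a small open neighborhood of $H^0$, and choose $H^1\in\mathcal V$ with
\[
\Leb\mathcal A(H^1)>\sup_{H'\in\mathcal V}\Leb\mathcal A(H')-\kappa .
\]
Using a fixed cutoff in $r$, interpolate to a Hamiltonian $H^2$ equal to $h$ on $B_\rho$ and to $H^1$ outside $B_{2\rho}$. If $\mathcal V$ is small enough, then $|\partial_\theta H^2|<\eta\rho/2$ on $B_{2\rho}$. So under $v_{H^2,\eta}$ every point of $\mathcal A(H^1)\setminus B_\rho$ reaches $\partial B_\rho$. Adding the random function $f$ does not change its point of arrival.

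\smallskip\noindent\emph{Step 3: conclusion.} By Lemma \ref{random} and Fubini's theorem, there is an $f$ in the family with the following property. Under $H^3=H^2+f$, all points of $\mathcal A(H^1)$ outside a set of measure $(3\Leb C+1)\kappa$ tend to equilibrium tori. Almost all of these tend to sinks. Choose a compact set $\mathcal A'$ of points tending to sinks, with
\[
\Leb\mathcal A'\ge\Leb\mathcal A(H^1)-(3\Leb C+2)\kappa .
\]
In bounded time, the orbits of $\mathcal A'$ enter trapping neighborhoods of the sinks contained in $B_\rho\setminus\mathrm T^n_0$. This remains true for $H^3+F$, for every small $F=O(r^2)$.

For such $F$ we also have $H^1+F\in\mathcal V$ and $\mathcal A'\subset\mathcal A(H^3+F)=\mathcal A(H^1+F)$. Therefore
\[
\Leb\big(\Bas(H^3+F,\eta)\cap C\big)\le\Leb\mathcal A(H^1+F)-\Leb\mathcal A'\le(3\Leb C+3)\kappa .
\]
For small $\kappa$ this is less than $1/j$. \qed

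\section{The spin-orbit model with $n$ degrees of freedom}\label{sec:app}

\subsection{Analytic systems}
Let $h=\alpha\cdot r+\frac12|r|^2$, with $\alpha$ Diophantine and $n\ge3$. For $k\in\Z^n\setminus\{0\}$ we have $r^k=-(k\cdot\alpha)k/|k|^2$.

\begin{cor}\label{cor}
Fix $k\neq0$, a neighborhood $V$ of $r^k$, numbers $\rho>2|\alpha|$ and $\kappa,\eps>0$, and $\ell\ge2$. There is $\eta_0>0$ such that, for every compact interval $\mathcal I\subset(0,\eta_0)$, there is a Hamiltonian $H=h+O(r^2)$ with the following properties.
\begin{enumerate}
\item[(i)] It is a polynomial in $r$ and a trigonometric polynomial in $\theta$, and $\|H-h\|_{C^\ell(B_\rho)}<\eps$.
\item[(ii)] Let $H'$ be close enough to $H$ in $C^2(B_\rho)$, let $\Omega$ be close enough to $0$, and let $\eta\in\mathcal I$. Under $X_{H'}-\eta(r-\Omega)\partial_r$, a fraction at least $1-\kappa$ of $B_\rho$ eventually enters $\T^n\times V$ and stays there.
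\end{enumerate}
\end{cor}

\begin{proof}
Take $f$ and $\eta_0$ from Theorem \ref{A}, with $\kappa/2$ in place of $\kappa$. By construction $f$ is supported near $\{h\le h(0)\}$, hence inside $B_\rho$. For each $\eta\in\mathcal I$, a compact subset of $B_\rho$ of relative measure at least $1-\kappa$ enters small trapping neighborhoods of the sinks in bounded time. This is a $C^1$-open condition on the vector field. Since $\mathcal I$ is compact, (ii) holds on a $C^2$-neighborhood of $h+f$. To obtain $H$, approximate $f/|r|^2$ in $C^\ell(B_\rho)$ by polynomials of the stated kind and multiply by $|r|^2$.
\end{proof}

For small $\eps$, this $H$ is an analytic Kolmogorov normal form with non-degenerate torsion. So the theorem of \cite{Ma} recalled in the introduction gives, for each nearby analytic $H'$, a small $\Omega$ and an attracting torus of frequency $\alpha$. Take $V$ small. Then for all these systems and all $\eta\in\mathcal I$, that torus attracts a fraction at most $\kappa$ of $B_\rho$.

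\subsection{What is not proved}
The transport needs a direction inside the intersection of a resonance with an energy level. It therefore says nothing about $n=2$, nor about the astronomical spin-orbit equation, which has one and a half degrees of freedom. We give no estimate of $\eta_0$. The perturbations depend on the actions as well as on the angles.

Theorem \ref{B} concerns a sequence of frictions, and we do not know whether the measure of the basin tends to $0$ as $\eta\to0$ without passing to a subsequence. In its proof the competing attractors lie close to the torus, unlike those of Theorem \ref{A}. Finally, in the analytic class Corollary \ref{cor} covers only compact intervals of $\eta$. We do not know whether Theorems \ref{A} and \ref{B} hold in that class.

\appendix
\section{Passage near a saddle}\label{app}

We prove Lemma \ref{wait}. By periodicity it suffices to study the saddle $x=0$. Near it, the functions
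\[
z_\pm=\sgn(p)\sqrt{K(p,r')}\pm w\sin x
\]
are smooth coordinates in the $(x,p)$-plane, and $E=z_+z_-$. The flow of $H_0$ reads $\dot z_\pm=\pm\tilde\mu\,z_\pm$, where $\tilde\mu(z_+,z_-,r')$ is smooth, positive, and equal to $\mu$ at the saddle.

Let $F(x,p,r')$ be smooth, with value $F_0(r')$ at the saddle. We integrate $F$ in time along an orbit, from the middle of one branch to the middle of the next. Fix a small $z_0>0$. The part of the integral outside the square $|z_\pm|\le z_0$ is a smooth function of $(E,r')$ up to $E=0$, for each sign of $E$.

Inside the square, write $|E|=z_0^2e^{-\lambda}$ and parametrize the orbit by $|z_+|=z_0e^{t-\lambda}$, $|z_-|=z_0e^{-t}$, $0\le t\le\lambda$. The element of time is $dt/\tilde\mu$. Write
\[
F/\tilde\mu=F_0/\mu+z_-F_1+z_+F_2
\]
with $F_1,F_2$ smooth. The first term contributes $\lambda F_0/\mu$. The second contributes
\[
\pm z_0\int_0^\lambda e^{-t}F_1(\pm z_0e^{t-\lambda},\pm z_0e^{-t},r')\,dt .
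\]
Differentiating this in $\lambda$ produces either a boundary term with a factor $e^{-\lambda}$, or a factor $e^{t-\lambda}$ under the integral. So its $\lambda$-derivative is $O(\lambda e^{-\lambda})$, together with all further derivatives in $(\lambda,r')$. The third term has the same form after the change $t\mapsto\lambda-t$.

Now put $|u|=e^{-l}$. Both $r'$ and $\lambda-l$ are smooth functions of $(u,y)$. We conclude that the whole integral equals
\begin{equation}\label{exp}
l\,F_0(y)/\mu(y)+F_3(y)+F_4(l,y),
\end{equation}
where $F_3$ is smooth and $F_4$ is $O(e^{-l/2})$ with all its derivatives.

Apply \eqref{exp} to $F=\dot\theta_i=\partial h/\partial r_i$, for $i\ge2$. Here $F_0=\partial\bar h/\partial r_i$. For $i=n$ we find that the advance of $s$ over $q$ saddles is $\tau=q\,l\,\omega/\mu$ plus terms of the types $F_3$ and $F_4$. For large $l$ this equation has a unique solution $l(\tau,y)$, of order $\tau$. By implicit differentiation, its derivatives grow at most polynomially in $\tau$. This proves (a).

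For $\psi$, the coefficient of $l$ is proportional to $\partial_J\bar h+\omega\,\partial_J\Lambda$. This vanishes because $\bar h(J,\Lambda(c,J))=c$, which proves (b). The closest approach to the saddle occurs at $t=\lambda/2$. The same decomposition with $F=1$, on $[0,\lambda/2]$ and on $[\lambda/2,\lambda]$, proves (c). \qed

\end{document}
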